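\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\spec}{Sp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\RO}{RO}
\DeclareMathOperator{\Add}{Add}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\bv}[1]{[\![#1]\!]}

\title{Simultaneous realization of generating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
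We determine which families of partial orders can be forced, all at once, to be the order types of generating sets of normal measures. For an indestructibly supercompact $\kappa$, a $\kappa$-directed closed $\kappa^+$-cc forcing can do this exactly when the orders are $\kappa^+$-directed and some regular cardinal is Tukey below all of them. The same criterion governs selective ultrafilters on $\omega$ and ccc forcing. We also show that the order type of a generating set of a non-$P$-point encodes an ultrafilter. Together these results give models, with prescribed $\mathfrak u_\kappa<2^\kappa$, in which the ground model posets of size less than $2^\kappa$ that generate $\kappa$-complete ultrafilters are completely classified. This answers several questions of Benhamou, Cummings, Goldberg, Hayut and Poveda.
\end{abstract}
\maketitle

\section{Introduction}

Following Benhamou, Cummings, Goldberg, Hayut and Poveda \cite{BCGHP}, an ultrafilter $U$ on a regular cardinal $\kappa$ is a \emph{simple $P_\D$-point} if it has a $\subseteq^*$-generating set $\mathcal B$ such that $(\mathcal B,\supseteq^*)$ is isomorphic to the poset $\D$. Here $\subseteq^*$ is inclusion modulo bounded sets. The case where $\D$ is a cardinal goes back to Kunen \cite{Kunen} for $\kappa=\omega$, and to unpublished work of Carlson and Woodin for supercompact $\kappa$; see \cite{DzSh,BFFM}. The main theorems of \cite{BCGHP} realize any one well-founded $\kappa^+$-directed poset in this way, using a diamond sequence and a non-linear iteration in the style of Hechler \cite{Hechler}.

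This leaves open what the collection of \emph{all} such order types can look like in one model. There are real restrictions. Benhamou and Goldberg \cite{BG} proved that a simple $P_\mu$-point on an uncountable $\kappa$ implies $\mathfrak b_\kappa=\mathfrak d_\kappa=\mathfrak u_\kappa=\mu$, so only one regular cardinal $\mu$ can occur. On $\omega$, Nyikos \cite{Nyikos} showed that only $\mathfrak b$ and $\mathfrak d$ can occur. Accordingly, \cite[Questions 6.5--6.7]{BCGHP} ask whether two Tukey inequivalent posets can be realized together on a measurable cardinal, whether three can on $\omega$, and whether a realized poset determines $\mathfrak b_\kappa$ and $\mathfrak d_\kappa$. The coarser problem of realizing many characters at once was studied on $\omega$ in \cite{BrSh,Sh846}.

We solve the simultaneous realization problem for normal measures and for selective ultrafilters. Call $\kappa$ \emph{suitable} if $\kappa=\omega$, or if $\kappa$ is supercompact in every $\kappa$-directed closed forcing extension. By Laver \cite{Laver}, a $\kappa$-cc forcing makes any supercompact $\kappa$ suitable. A forcing is \emph{mild} if it is $\kappa$-directed closed and $\kappa^+$-cc; for $\kappa=\omega$ this means ccc. A \emph{measure} is a uniform $\kappa$-complete ultrafilter on $\kappa$. It is \emph{selective} if every $f:\kappa\to\kappa$ is constant or one-to-one on one of its members. For $\kappa>\omega$ the selective measures are the isomorphic copies of normal measures, so ``selective'' may be read as ``normal'' in the results below.

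\begin{theorem}\label{thm:criterion}
Let $\kappa$ be suitable and let $\mathcal D$ be a nonempty set of posets. The following are equivalent.
\begin{enumerate}
\item There is a mild extension in which, for every $\D\in\mathcal D$, some selective measure on $\kappa$ is a simple $P_\D$-point.
\item Every $\D\in\mathcal D$ is $\kappa^+$-directed, and there is a regular cardinal $\mu$ such that $\mu\leq_T\D$ for every $\D\in\mathcal D$.
\end{enumerate}
\end{theorem}

Thus the obstruction visible in the linear case is the only one. The family can be arbitrarily large, its members need not be well-founded, and no diamond is assumed. The theorem comes from a more precise result, which also says which posets are \emph{not} realized, by any measure at all.

\begin{theorem}\label{thm:model}
Let $\kappa$ be suitable and let $\kappa<\mu\leq\lambda$, with $\mu$ regular and $\lambda^\kappa=\lambda$. Let $\mathcal D$ be any set of at most $\lambda$ posets, each of size at most $\lambda$. There is a mild extension in which $\mathfrak b_\kappa=\mathfrak d_\kappa=\mathfrak u_\kappa=\mu$, $2^\kappa=\lambda$, and the following are equivalent for every $\D\in\mathcal D$.
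\begin{enumerate}
\item Some measure on $\kappa$ is a simple $P_\D$-point.
\item Some selective measure on $\kappa$ is a simple $P_\D$-point.
\item In the ground model, $\D$ is $\kappa^+$-directed and $\mu\leq_T\D$.
\end{enumerate}
If $\lambda^{<\lambda}=\lambda$, the equivalence can be made to hold for all ground model posets of size less than $2^\kappa$.
\end{theorem}

For example, one model can contain a normal measure generated by a tower of length $\kappa^+$, together with a normal measure of each regular character between $\kappa^+$ and $2^\kappa$. In Section \ref{sec:app} we deduce positive answers to Questions 6.5 and 6.7 of \cite{BCGHP} and negative answers to all three parts of Question 6.6. The theorem also shows that ill-foundedness, the subject of Question 6.1, is never an obstacle.

Question 6.2 of \cite{BCGHP} asks for a method of realizing posets which are not countably directed. We show in Theorem \ref{thm:encode} that such a poset, if realized, defines an ultrafilter from its order alone. Consequently no forcing which adds a splitting real provides such a method.

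Let us describe the main difficulty. In \cite{BCGHP}, unwanted inclusions between generators are prevented by giving each Mathias generic a restricted memory. For two ultrafilters the restrictions conflict: a generator of one may have to decide unboundedly many generators of the other. We drop the restrictions and instead witness the non-inclusions by auxiliary measures $x_d$, for $d\in\D$, such that $x_d$ contains the $e$-th generator exactly when $e\leq d$. The desired ultrafilter is the limit of the net $\langle x_d\mid d\in\D\rangle$. The point is that a convergent net can be carried through a Mathias iteration, whatever filters the iteration uses.

Three ingredients come from earlier work. Ordering several generics by promises is an idea of Hechler \cite{Hechler}. Building measures along a long iteration by master conditions, and then reflecting, follows \cite{DzSh,BCGHP}. We reflect by intersecting the forcing with a chain of elementary submodels, as do Goldstern, Kellner, Mej\'ia and Shelah \cite{GKMS}.

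Section \ref{sec:prelim} proves the necessary conditions, Section \ref{sec:nets} introduces convergent nets, and Section \ref{sec:iteration} contains the main construction.

\section{Some preliminaries}\label{sec:prelim}

A poset is \emph{$\nu$-directed} if all its subsets of size less than $\nu$ are bounded above. For directed posets, $\D\leq_T\mathbb E$ means that there is a \emph{Tukey map} $\D\to\mathbb E$, one which sends unbounded sets to unbounded sets. The set of regular cardinals $\mu\leq_T\D$ is denoted by $\spec_T(\D)$. Filters are always ordered by $\supseteq^*$, so a simple $P_\D$-point is Tukey equivalent to $\D$. A set $c\subseteq\kappa$ \emph{splits} $X$ if $X\cap c$ and $X\setminus c$ are both unbounded. We use the following standard facts; see \cite{Kanamori} for the uncountable case.

\begin{fact}\label{fact:selective}
Let $U$ be a measure on $\kappa$.
\begin{enumerate}
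\item If $\kappa>\omega$, then $g_*U=\{Z\mid g^{-1}[Z]\in U\}$ is normal for some $g:\kappa\to\kappa$. If $U$ is selective, $g$ can be taken to be a permutation.
\item If $U$ is selective, then $U$ is $\kappa^+$-directed, and for every $f:\kappa\to\kappa$ there is $X\in U$ such that $f(\gamma)<\gamma'$ for all $\gamma<\gamma'$ in $X$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:tukey}
Let $\D$ be directed and let $\mu$ be regular.
\begin{enumerate}
\item $\mu\leq_T\D$ iff there is a monotone $\varphi:\D\to\mu$ with unbounded range.
\item If $\D$ is $\kappa^+$-directed, then it remains so after mild forcing, and mild forcing does not change whether $\mu\leq_T\D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a Tukey map $t$, let $\varphi(d)=\sup\{\xi+1\mid t(\xi)\leq d\}$. Given $\varphi$, choose $t(\xi)$ with $\varphi(t(\xi))>\xi$. Part (2) holds because, by the chain condition, every new function from an ordinal into $\D$ lies pointwise below an old one (cf.\ \cite[Lemma 5.1]{BCGHP}).
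\end{proof}

The first necessary condition is a version of the obstruction found in \cite{BG}.

\begin{proposition}\label{prop:b}
If $U$ is a selective measure, or any measure on an uncountable $\kappa$, then $\mathfrak b_\kappa\leq_T U$.
\end{proposition}
\begin{proof}
The map $Z\mapsto g^{-1}[Z]$ is Tukey from $g_*U$ to $U$, so we may assume that $U$ is selective. Let $\langle f_\xi\mid\xi<\mathfrak b_\kappa\rangle$ be an unbounded $\leq^*$-increasing sequence of increasing functions. Choose $X_\xi\in U$ for $f_\xi$ as in Fact \ref{fact:selective}(2). If $X\subseteq^*X_\xi$ is unbounded, then the function sending $\gamma$ to the second element of $X\setminus\gamma$ eventually dominates $f_\xi$. For a given $X$ this happens for only boundedly many $\xi$. So $\xi\mapsto X_\xi$ is Tukey.
\end{proof}

The second necessary condition develops the partition argument of \cite[Theorem 2.2]{BCGHP}.

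\begin{theorem}\label{thm:encode}
Suppose that a measure $U$ on $\kappa$ is a simple $P_\D$-point, and that $\{d_\eta\mid\eta<\kappa\}$ is unbounded in $\D$. Put
\[h(d)=\min\{\eta\mid d_\eta\not\leq d\},\qquad H_d=\{h(d')\mid d'\geq d\}.\]
Then the sets $H_d$ form a base for a measure of the form $g_*U$.
\end{theorem}
\begin{proof}
Let $\langle b_d\mid d\in\D\rangle$ be the generating set, and let $g(\gamma)$ be the least $\eta$ with $\gamma\notin b_{d_\eta}\setminus\eta$. Given $Z\in g_*U$, choose $d$ with $b_d\subseteq^*g^{-1}[Z]$. We claim that $H_d\subseteq Z$. Let $d'\geq d$ and $\eta=h(d')$. For all $\zeta<\eta$ we have $b_{d'}\subseteq^*b_{d_\zeta}$, so $g(\gamma)\geq\eta$ for all sufficiently large $\gamma\in b_{d'}$. On the other hand, $b_{d'}\setminus b_{d_\eta}$ is unbounded. So $g$ takes the value $\eta$ on an unbounded subset of $b_{d'}$, and hence $\eta\in Z$.

Any two of the sets $H_d$ meet, since $\D$ is directed. So the complement of $H_d$ is not in $g_*U$, that is, $H_d\in g_*U$. Finally, $\D$ is $\kappa$-directed because $U$ is $\kappa$-complete. Hence each $H_d$ is unbounded and $g_*U$ is uniform.
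\end{proof}

\begin{corollary}\label{cor:split}
Let $\D\in V$, and suppose that in an extension $V'$ some set splits every unbounded subset of $\kappa$ from $V$. If in $V'$ some measure on $\kappa$ is a simple $P_\D$-point, then $\D$ is $\kappa^+$-directed in $V$.
\end{corollary}
\begin{proof}
Otherwise choose $\langle d_\eta\mid\eta<\kappa\rangle$ in $V$. Then the sets $H_d$ belong to $V$, so one set splits them all, and they cannot generate an ultrafilter.
\end{proof}

\begin{remark}
The same proof works for $\subseteq$-generating sets ordered by $\supseteq$, if $g(\gamma)$ is the least $\eta$ with $\gamma\notin b_{d_\eta}$ (and $0$ if there is none). Such an order is never $\kappa^+$-directed. So in $V'$ \emph{no} ground model poset is the order type of a $\subseteq$-generating set of a measure. This bears on \cite[Question 6.3]{BCGHP}.
\end{remark}

\section{Convergent nets}\label{sec:nets}

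In this section and the next, $\kappa$ is suitable and $\lambda=\lambda^\kappa$. We fix a nonempty family of pairwise disjoint $\kappa^+$-directed posets $\D_i$ whose union $I$ is a subset of $\lambda$. We regard $I$ as a poset in which elements of different $\D_i$ are incomparable. Put $\theta=\lambda^+$.

\begin{definition}
A \emph{net} is a family $\langle x_d\mid d\in I\rangle$ of measures on $\kappa$. It is \emph{convergent} if for every $Y\subseteq\kappa$ and every $i$ there is $d_0\in\D_i$ such that the truth value of ``$Y\in x_d$'' is constant for $d\geq d_0$.
\end{definition}

By directedness, a single $d_0$ serves for any $\kappa$ many sets $Y$.

We write $\RO(\QQ)$ for the Boolean completion of $\QQ$, and identify conditions with their images in it. An ultrafilter on $\RO(\QQ)$ is \emph{$\kappa$-complete} if it is closed under meets of fewer than $\kappa$ elements. Note that in every $\kappa$-directed closed extension, every $\kappa$-complete filter on a set extends to a $\kappa$-complete ultrafilter.

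\begin{lemma}\label{lem:boolean}
If $\QQ$ is $\kappa$-directed closed and $S\subseteq\QQ$ is directed, then some $\kappa$-complete ultrafilter on $\RO(\QQ)$ contains $S$.
\end{lemma}
\begin{proof}
This is clear for $\kappa=\omega$. Otherwise let $\nu\geq|\QQ|+|\RO(\QQ)|$ and take $j:V\to M$ with critical point $\kappa$, $j(\kappa)>\nu$ and ${}^\nu M\subseteq M$. Then $j(\QQ)$ is $\nu^+$-directed closed. So there is a lower bound $r$ of $j[S]$ which decides $j(b)$ for all $b\in\RO(\QQ)$. The set $\{b\mid r\leq j(b)\}$ is as required.
\end{proof}

Let $G\subseteq\QQ$ be generic and let $K\in V$. Let $W\in V[G]$ be a $\kappa$-complete ultrafilter on $K$ and let $y$ be a measure of $V$. A ground model property $\psi$ of pairs $(k,m)\in K\times\kappa$ holds \emph{$(W,y)$-almost everywhere} if
\[\{k\in K\mid\{m<\kappa\mid\psi(k,m)\}\in y\}\in W.\]

\begin{lemma}\label{lem:transfer}
Let $\QQ$ be mild, let $G,K,W,y$ be as above, and let $\langle u_{k,m}\mid k\in K,\ m<\kappa\rangle\in V$ be $\kappa$-complete ultrafilters on $\RO(\QQ)$. Suppose that
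\begin{equation}\label{eq:star}
\text{for every }p\in G,\quad p\in u_{k,m}\text{ holds $(W,y)$-almost everywhere.}\tag{$\star$}
\end{equation}
Then there is a measure $y^*\supseteq y$ in $V[G]$ such that, for every name $\dot Y$ for a subset of $\kappa$,
\[\dot Y^G\in y^*\iff\bv{m\in\dot Y}\in u_{k,m}\text{ holds $(W,y)$-almost everywhere.}\]
If $|K|\leq\kappa$ and $\langle y_d\mid d\in I\rangle$ is a convergent net of $V$ all of whose members satisfy \eqref{eq:star}, then $\langle y^*_d\mid d\in I\rangle$ is convergent in $V[G]$.
\end{lemma}
\begin{proof}
Call $\dot Y$ large if it satisfies the right-hand side. If $\dot Y^G\subseteq\dot Z^G$, then some $p\in G$ forces this, and $p\wedge\bv{m\in\dot Y}\leq\bv{m\in\dot Z}$ for all $m$. By \eqref{eq:star}, if $\dot Y$ is large then so is $\dot Z$. Thus $y^*$ is well defined and upward closed. It is a $\kappa$-complete ultrafilter, since $W$, $y$ and the $u_{k,m}$ are, and since every sequence of fewer than $\kappa$ names lies in $V$. Considering check names shows that $y\subseteq y^*$, so $y^*$ is uniform.

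For the last assertion, fix $\dot Y$ and $i$, and let $Y_k=\{m\mid\bv{m\in\dot Y}\in u_{k,m}\}$. Choose $d_0\in\D_i$ witnessing convergence for all the sets $Y_k$. Then $\{k\mid Y_k\in y_d\}$ does not depend on $d\geq d_0$.
\end{proof}

Let $\mathbb A=\Add(\kappa,\theta)$ consist of the partial functions from $\theta\times\kappa$ to $2$ of size less than $\kappa$. Let $V_1$ be an extension by $\mathbb A$, with generic sets $C_e\subseteq\kappa$ for $e<\theta$.

\begin{lemma}\label{lem:cohen}
In $V_1$ there is a convergent net $\langle y_d\mid d\in I\rangle$ such that for all $d,e\in I$, $C_e\in y_d$ iff $e\leq d$.
\end{lemma}
\begin{proof}
In $V$, fix a measure $y$ and a $\kappa$-complete ultrafilter $u$ on $\RO(\mathbb A)$ containing all conditions which are identically zero. For $t\subseteq\theta\times\kappa$ let $\pi_t$ be the automorphism that flips the bits in $t$. For $d\in I$, $k\in\mathbb A$ and $m<\kappa$, put
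\[u^d_{k,m}=\pi_t[u],\quad\text{where }t=k^{-1}\{1\}\cup\big(\{e\in I\mid e\leq d\}\times\{m\}\big).\]
This ultrafilter contains every condition which agrees with the characteristic function of $t$.

The generic filter $G$ is $\kappa$-directed. So in $V_1$ there is a $\kappa$-complete ultrafilter $W$ on $K=\mathbb A$ containing $\{k\mid k\leq p\}$ for all $p\in G$. If $k\leq p$ and $\dom(k)\subseteq\theta\times m$, then $p\in u^d_{k,m}$, and moreover $\bv{m\in\dot C_e}\in u^d_{k,m}$ iff $e\leq d$. Hence Lemma \ref{lem:transfer}, applied to the ultrafilters $u^d_{k,m}$, gives a measure $y_d$ which contains $C_e$ iff $e\leq d$.

To see convergence, fix $\dot Y$ and $i$. By the chain condition there is $S\subseteq\theta$ of size $\kappa$ such that each $\bv{m\in\dot Y}$ is a join of conditions with domain contained in $S\times\kappa$. Whether such a join belongs to $\pi_t[u]$ depends only on $t\cap(S\times\kappa)$. So any upper bound $d_0\in\D_i$ of $S\cap\D_i$ works.
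\end{proof}

\section{Mathias iteration}\label{sec:iteration}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:technical}
Suppose that $\mu$ is regular and $\mu\leq_T\D_i$ for every $i$. There is a mild forcing of size $\lambda$ which forces $2^\kappa=\lambda$ and the following.
\begin{enumerate}
\item For every $i$, some selective measure is a simple $P_{\D_i}$-point.
\item There is $\langle c_\xi\mid\xi<\mu\rangle$ such that every unbounded subset of $\kappa$ is split by $c_\xi$ for all sufficiently large $\xi$.
\end{enumerate}
\end{theorem}

We may assume that $2^\lambda=\theta$. Indeed, $\Add(\lambda^+,1)$ forces this, keeps $\kappa$ suitable, and does not change $H(\lambda^+)$. A forcing of size $\lambda$ has a copy in $H(\lambda^+)$, as do sequences of nice names for the generating sets and for the $c_\xi$. The conclusion about these objects quantifies only over subsets of the forcing and nice names for subsets of $\kappa$. So it passes from the extension back to the ground model.

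Until Section \ref{sec:sub} we work in $V_1$, where $2^\kappa=2^\lambda=\theta$. Fix the net $\langle y_d\mid d\in I\rangle$ of Lemma \ref{lem:cohen}.

A \emph{filter system} is a family $F=\langle F_e\mid e\in I\rangle$ of proper $\kappa$-complete filters on $\kappa$, containing the cobounded sets, such that $F_e\subseteq F_d$ whenever $e\leq d$. It is \emph{small} if each $F_e$ has a base of size at most $\lambda$. We identify a small system with the system it generates in any mild extension.

\begin{definition}\label{def:M}
A condition in $\MM(F)$ is a triple $(\ell,s,A)$. Here $\ell<\kappa$, the \emph{stem} $s$ is a function from some $w\in[I]^{<\kappa}$ to $\mathcal P(\ell)$, and $A$ is a function on $w\times\kappa$ with $A(e,\eta)\in F_e$. We put $(\ell',s',A')\leq(\ell,s,A)$ if $\ell'\geq\ell$, $\dom(s')\supseteq w$, and for every $e\in w$:
\begin{enumerate}
\item[(a)] $s'(e)\cap\ell=s(e)$, and $A'(e,\eta)\subseteq A(e,\eta)$ for all $\eta$;
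\item[(b)] if $\gamma\in s'(e)\setminus\ell$, and $\eta\leq\gamma'$ for some $\gamma'\in\{\ell\}\cup(s'(e)\cap\gamma)$, then $\gamma\in A(e,\eta)$;
\item[(c)] if $d\in w$ and $e\leq d$, then $s'(d)\setminus\ell\subseteq s'(e)$.
\end{enumerate}
\end{definition}

This forcing is $\kappa$-directed closed: take the supremum of the ordinals $\ell$, the unions of the sets $s(e)$, and the intersections of the sets $A(e,\eta)$. Increasing $\ell$ alone always gives an extension.

Let $B_e$ be the union of the sets $s(e)$ appearing in the generic filter. Say that $B$ \emph{diagonalizes} $\langle A_\eta\mid\eta<\kappa\rangle$ if for some $\ell<\kappa$ we have $\gamma\in A_{\gamma'}$ for all $\gamma'<\gamma$ in $B\setminus\ell$. For the constant sequence with value $A$, this implies $B\subseteq^*A$. By density:
\begin{itemize}
\item $B_d\subseteq^*B_e$ whenever $e\leq d$;
\item $B_e$ diagonalizes every ground model $\kappa$-sequence of members of $F_e$;
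\item if every $F_d$ is the cobounded filter, then $B_e$ splits every unbounded ground model subset of $\kappa$.
\end{itemize}

Let $\PP=\PP_\theta$ be a ${<}\kappa$-support iteration whose $\beta$-th iterand is $\MM(\dot F_\beta)$, for a name $\dot F_\beta$ for a small filter system. It is $\kappa$-directed closed. We require each $p(\beta)$ to be forced by the trivial condition to lie in the iterand. Write $B_{\beta,e}$ for the generic sets, and regard $\RO(\PP_\beta)$ as a complete subalgebra of $\RO(\PP)$.

A condition $p$ is \emph{plain of length $\ell$} if $p(\beta)$ has the form $(\check\ell,\check s_\beta,\dot A_\beta)$ for each $\beta$ in its support. The plain conditions are dense in each $\PP_\alpha$. For $\kappa=\omega$, decide the coordinates from the top down and then equalize the lengths. For $\kappa>\omega$, take the limit of a decreasing $\omega$-sequence in which each condition decides the lengths and stems of the previous one, and has all its lengths above those decided.

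A \emph{pattern on $\alpha$} consists of a length $\ell_\tau<\kappa$ and a function $\tau:\alpha\times I\to\mathcal P(\ell_\tau)$. A condition in $\PP_\alpha$ \emph{fits} $\tau$ if it is plain of length $\ell_\tau$ and $s_\beta(e)=\tau(\beta,e)$ whenever $s_\beta(e)$ is defined. The conditions fitting a given pattern form a directed set.

Since $\kappa^{<\kappa}=\kappa$, the theorem of Engelking and Kar\l owicz \cite{EK} gives $\kappa$ functions from $2^\kappa$ to $\kappa$ such that every partial function of size less than $\kappa$ is contained in one of them. So we can fix a set $K$ of $\kappa$ patterns on $\theta$ such that:
\begin{itemize}
\item for every $\ell<\kappa$, each partial function from $\theta\times I$ to $\mathcal P(\ell)$ of size less than $\kappa$ is contained in some $k\in K$ of length $\ell$;
\item if $k\in K$ and $\ell\leq\ell_k$, then $K$ contains the pattern $k|\ell$ of length $\ell$ given by $(\beta,e)\mapsto k(\beta,e)\cap\ell$.
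\end{itemize}
Every plain condition fits a member of $K$, so $\PP$ is $\kappa^+$-cc, whatever the $\dot F_\beta$ are.

A small filter system is coded by a subset of $\lambda$, and $\theta^\lambda=\theta$. By the usual bookkeeping, we choose the $\dot F_\beta$ so that every $\PP$-name for a small filter system is forced to equal $\dot F_\beta$ for unboundedly many $\beta<\theta$.

\begin{theorem}\label{thm:net}
$\PP$ forces that there is a convergent net $\langle x_d\mid d\in I\rangle$ with the following property. For every set $\mathcal X$ of at most $\lambda$ many $\kappa$-sequences of subsets of $\kappa$, there is $\langle B_e\mid e\in I\rangle$ such that:
\begin{enumerate}
\item $B_e\in x_d$ iff $e\leq d$;
\item $B_d\subseteq^*B_e$ whenever $e\leq d$;
\item $B_e$ diagonalizes each member of $\mathcal X$ whose terms all lie in $\bigcap_{d\geq e}x_d$.
\end{enumerate}
\end{theorem}

It suffices to find a name for a convergent net $\langle\dot x_d\mid d\in I\rangle$ such that for every $\beta<\theta$:
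\begin{equation}\label{eq:dagger}
\begin{gathered}
\text{if }\Vdash_\PP\text{``}\dot F_{\beta,e}\subseteq\dot x_d\text{ whenever }e\leq d\text{'',}\\
\text{then }\Vdash_\PP\text{``}\dot B_{\beta,e}\in\dot x_d\text{ iff }e\leq d\text{''.}
\end{gathered}\tag{$\dagger$}
\end{equation}
Indeed, let $\dot{\mathcal X}$ be given. Let $\dot F_e$ name the $\kappa$-complete filter generated by the cobounded sets and those terms of members of $\mathcal X$ which lie in $\bigcap_{d\geq e}x_d$. This is a small filter system. Choose $\beta$ at which it is used, so large that $\mathcal X$ is forced to lie in the extension by $\PP_\beta$. Then the sets $B_{\beta,e}$ are as required.

We obtain \eqref{eq:dagger} by different arguments in the two cases.

\subsection{At a measurable cardinal}

Assume that $\kappa>\omega$. An increasing $\omega$-sequence of measures of intermediate models need not extend to a measure. So we will apply Lemma \ref{lem:transfer} just once, to the whole iteration.

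\begin{lemma}\label{lem:coherent}
To each pattern $\tau$ on an ordinal $\alpha\leq\theta$ one can assign a $\kappa$-complete ultrafilter $u_\tau$ on $\RO(\PP_\alpha)$ so that:
\begin{enumerate}
\item $u_\tau$ contains every condition with singleton support which fits $\tau$;
\item $u_\tau\cap\RO(\PP_\beta)=u_{\tau\restriction\beta}$ for $\beta<\alpha$, where $\tau\restriction\beta$ is the restriction of $\tau$ to $\beta\times I$, with the same length.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $j:V_1\to M$ as in Lemma \ref{lem:boolean}, for some $\nu\geq\theta+|\PP|+|\RO(\PP)|$. By recursion on $\alpha$ we choose $r_\tau\in j(\PP_\alpha)$ which extends each $r_{\tau\restriction\beta}$, extends $j(p)$ for each $p$ as in (1), and decides $j(b)$ for each $b\in\RO(\PP_\alpha)$.

If $\alpha$ is a limit, begin with a lower bound of the $r_{\tau\restriction\beta}$. If $\alpha=\beta+1$, consider the conditions $j(p)$ where $p$ fits $\tau$ and has support $\{\beta\}$. They form a directed set in $M$ of size less than $j(\kappa)$, and so have a lower bound with support $\{j(\beta)\}$. Begin with the union of this bound and $r_{\tau\restriction\beta}\in j(\PP_\beta)$. In either case, use closure to extend further and decide all the $j(b)$. Finally, put $u_\tau=\{b\in\RO(\PP_\alpha)\mid r_\tau\leq j(b)\}$.
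\end{proof}

\begin{lemma}\label{lem:W}
$\PP$ forces that there is a $\kappa$-complete ultrafilter $W$ on $K$ such that:
\begin{enumerate}
\item $W$ contains $\{k\mid\ell_k>\eta\}$ and $\{k\mid k(\beta,e)=B_{\beta,e}\cap\ell_k\}$, for all $\eta<\kappa$, $\beta<\theta$ and $e\in I$;
\item if $Z_\eta\in W$ for all $\eta<\kappa$, then $\{k\mid\forall\eta<\ell_k\ (k\in Z_\eta)\}\in W$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\PP$ adds no sequences of length less than $\kappa$, any fewer than $\kappa$ of the sets in (1) have a common member. Let $W_0$ be a $\kappa$-complete ultrafilter containing them all. Let $f:K\to\kappa$ be least modulo $W_0$ among the functions which are not constant on a member of $W_0$. We may assume that $f(k)\leq\ell_k$ for all $k$. Let $W$ be the image of $W_0$ under $k\mapsto k|f(k)$. Then (1) holds. By the minimality of $f$, every function below $k\mapsto\ell_k$ modulo $W$ is constant on a member of $W$, and this gives (2).
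\end{proof}

Fix a name for $W$. By (2) and the $\kappa$-completeness of $y_d$, we have the following \emph{diagonal principle}. If each of the properties $\psi_\eta$, for $\eta<\kappa$, holds $(W,y_d)$-almost everywhere, then for $W$-almost all $k$, for $y_d$-almost all $m$, $\psi_\eta(k,m)$ holds for all $\eta<\ell_k$.

We now define in $V_1$, by recursion on $\beta$, when a stage $\beta$ is \emph{active}. At the same time we define patterns $\tau_{k,m}$ on $\theta$. For $k\in K$ and $\ell_k\leq m<\kappa$, the pattern $\tau_{k,m}$ has length $m+1$, and
\begin{equation}\label{eq:tau}
\tau_{k,m}(\beta,e)=\begin{cases}k(\beta,e)\cup\{m\}&\text{if $\beta$ is active and $m\in C_e$,}\\ k(\beta,e)&\text{otherwise.}\end{cases}\tag{$\ddagger$}
\end{equation}
For $m<\ell_k$ let $\tau_{k,m}=k$. Suppose that the active stages below $\beta$ are known, so that each $\tau_{k,m}\restriction\beta$ is defined. Declare $\beta$ active if $\PP$ forces the following: whenever $e\leq d$ and $\dot Y$ is a $\PP_\beta$-name whose value lies in $F_{\beta,e}$,
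\[\bv{m\in\dot Y}\in u_{\tau_{k,m}\restriction\beta}\quad\text{holds $(W,y_d)$-almost everywhere.}\]
When the recursion is complete, put $u_{k,m}=u_{\tau_{k,m}}$. It is essential that these ultrafilters do not depend on $d$.

\begin{claim}\label{claim:star}
Let $G\subseteq\PP$ be generic and let $d\in I$. For every $p\in G$, $p\in u_{k,m}$ holds $(W,y_d)$-almost everywhere.
\end{claim}
\begin{proof}
A plain condition is the meet of its restrictions to single coordinates, and there are fewer than $\kappa$ of these. So it is enough to treat plain $p\in G$ with support $\{\beta\}$, and we do so by induction on $\beta$. By the same observation and the inductive hypothesis, every element of $\RO(\PP_\beta)$ which lies in the generic filter belongs to $u_{k,m}$ almost everywhere.

Write $p(\beta)=(\ell,s,\dot A)$ and $w=\dom(s)$. For $m\geq\ell_k$ let $p_{k,m}$ have support $\{\beta\}$, with
\[p_{k,m}(\beta)=\big(m+1,\ \langle\tau_{k,m}(\beta,e)\mid e\in w\rangle,\ \dot A\big).\]
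This condition fits $\tau_{k,m}$, so it belongs to $u_{k,m}$. Let
\[b_{k,m}=\bv{p_{k,m}(\beta)\leq p(\beta)}\in\RO(\PP_\beta).\]
Since $p_{k,m}\wedge b_{k,m}\leq p$, it suffices to show that $b_{k,m}\in u_{k,m}$ almost everywhere.

For almost all $(k,m)$ we have $\ell<\ell_k\leq m$, and for all $e\in w$,
\[k(\beta,e)=B_{\beta,e}\cap\ell_k\qquad\text{and}\qquad m\in C_e\iff e\leq d.\]
For such pairs, clauses (a) and (c) of Definition \ref{def:M} hold outright, because $p\in G$ and $\{e\in w\mid e\leq d\}$ is downward closed in $w$. So $b_{k,m}$ is the meet of the fewer than $\kappa$ values $\bv{\gamma\in\dot A(e,\eta)}$ required by clause (b). These are of two kinds.

First, suppose that $\gamma\in B_{\beta,e}\setminus\ell$, and that $\eta\leq\gamma'$ for some $\gamma'\in\{\ell\}\cup(B_{\beta,e}\cap\gamma)$. As $p\in G$, the value $\bv{\gamma\in\dot A(e,\eta)}\in\RO(\PP_\beta)$ lies in the generic filter, and so it belongs to $u_{k,m}$ almost everywhere. For each $\gamma$ there are fewer than $\kappa$ such pairs $(e,\eta)$. By the diagonal principle, for almost all $(k,m)$ all these values with $\gamma<\ell_k$ belong to $u_{k,m}$.

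Second, suppose that $\gamma=m$. This occurs only when $\beta$ is active and $e\leq d$, and it involves only ordinals $\eta<\ell_k$. For each fixed $\eta<\kappa$, the value of $\dot A(e,\eta)$ lies in $F_{\beta,e}$. Since $\beta$ is active, $\bv{m\in\dot A(e,\eta)}\in u_{k,m}$ almost everywhere. By the diagonal principle again, for almost all $(k,m)$ this holds for all $\eta<\ell_k$ and all $e\leq d$ in $w$.

The claim follows from the $\kappa$-completeness of $u_{k,m}$.
\end{proof}

By Claim \ref{claim:star} and Lemma \ref{lem:transfer}, the measures $x_d=y_d^*$ form a convergent net. By Lemma \ref{lem:coherent}(2), the hypothesis of \eqref{eq:dagger} says exactly that $\beta$ is active. In that case, for $m\geq\ell_k$,
\[\bv{m\in\dot B_{\beta,e}}\in u_{k,m}\iff m\in\tau_{k,m}(\beta,e)\iff m\in C_e.\]
Hence $B_{\beta,e}\in x_d$ iff $C_e\in y_d$ iff $e\leq d$. This proves \eqref{eq:dagger}, and so Theorem \ref{thm:net}, for $\kappa>\omega$.

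\subsection{The countable case}

For $\kappa=\omega$ there is no diagonal principle, but we can proceed one stage at a time. By recursion on $\beta\leq\theta$ we choose $\PP_\beta$-names for convergent nets $\langle x^\beta_d\mid d\in I\rangle$ of $V_1[G_\beta]$, increasing with $\beta$, starting from $x^0_d=y_d$.

\emph{Successor stages.} Work in $V_1[G_\beta]$, and call $\beta$ active if $F_{\beta,e}\subseteq x^\beta_d$ whenever $e\leq d$. Define $\tau_{k,m}(\beta,\cdot)$ by \eqref{eq:tau}. For $m\geq\ell_k$, let $u_{k,m}$ be an ultrafilter on $\RO(\MM(F_\beta))$ containing all conditions $(m+1,s,A)$ with $s\subseteq\tau_{k,m}(\beta,\cdot)$. For $m<\ell_k$ let $u_{k,m}$ be arbitrary.

For $p\in\MM(F_\beta)$, let $S_p$ be the set of $k\in K$ such that some $(\ell_k,s,A)\leq p$ has $s\subseteq k(\beta,\cdot)$. These sets are nonempty and decrease with $p$. So in $V_1[G_{\beta+1}]$ there is an ultrafilter $W$ on $K$ containing $S_p$ for every $p$ in the generic filter.

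Let $k\in S_p$, as witnessed by $q=(\ell_k,s,A)$, and let $d\in I$. For $x^\beta_d$-almost all $m$ we have $m\geq\ell_k$, and for all $e\in\dom(s)$:
\begin{itemize}
\item $m\in C_e$ iff $e\leq d$;
\item if $\beta$ is active and $e\leq d$, then $m\in A(e,\eta)$ for all $\eta\leq\ell_k$.
\end{itemize}
For such $m$, the condition $(m+1,\tau_{k,m}(\beta,\cdot)\restriction\dom(s),A)$ extends $q$, so $p\in u_{k,m}$. Thus \eqref{eq:star} holds, and Lemma \ref{lem:transfer} gives a convergent net $x^{\beta+1}_d=(x^\beta_d)^*$. As in the measurable case, if $\beta$ is active then $B_{\beta,e}\in x^{\beta+1}_d$ iff $e\leq d$.

\emph{Limit stages.} If $\cf(\beta)>\omega$, no new reals appear at stage $\beta$, and we take unions. Otherwise let $\langle\beta_n\mid n<\omega\rangle$ be increasing and cofinal in $\beta$. By Sikorski's extension theorem, there are Boolean homomorphisms $h_n:\RO(\PP_\beta)\to\RO(\PP_{\beta_n})$ which are the identity on $\RO(\PP_{\beta_n})$. For a $\PP_\beta$-name $\dot Y$, let $Y_n\in V_1[G_{\beta_n}]$ be the set of $m$ such that $h_n(\bv{m\in\dot Y})$ lies in the generic filter. Take a nonprincipal ultrafilter $W$ on $\omega$ in $V_1[G_\beta]$, and put
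\[\dot Y^{G_\beta}\in x^\beta_d\iff\{n\mid Y_n\in x_d^{\beta_n}\}\in W.\]
If $p\in G_\beta$ forces $\dot Y\subseteq\dot Z$, then $Y_n\subseteq Z_n$ as soon as $p\in\PP_{\beta_n}$. It follows that $x^\beta_d$ is a well defined ultrafilter extending the earlier ones. Given $\dot Y$ and $i$, choose $d_n\in\D_i$ witnessing convergence for $Y_n$. An upper bound of the $d_n$ witnesses convergence for $\dot Y^{G_\beta}$.

The net $x_d=x^\theta_d$ satisfies \eqref{eq:dagger}. This completes the proof of Theorem \ref{thm:net}.

\subsection{Passing to a subforcing}\label{sec:sub}

\begin{proof}[Proof of Theorem \ref{thm:technical}]
Return to $V$, and let $\QQ=\mathbb A*\dot\PP$, which is mild. The hypothesis on $\mu$ implies $\kappa<\mu\leq\lambda$. For a large regular $\chi$, choose an increasing chain $\langle N_\xi\mid\xi<\mu\rangle$ of elementary submodels of $H(\chi)$, each of size $\lambda$ and closed under $\kappa$-sequences, with $N_\xi\in N_{\xi+1}$. We require that $\lambda+1\subseteq N_0$, and that $N_0$ contain $I$, $\QQ$ and a name for the net of Theorem \ref{thm:net}. The union $N$ is also closed under $\kappa$-sequences.

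Our forcing is $\QQ\cap N$. It is $\kappa$-directed closed, by closure and elementarity. Each of its maximal antichains is an antichain of $\QQ$, so has size at most $\kappa$, belongs to $N$, and is maximal in $\QQ$. Hence $\QQ\cap N$ is a mild complete subforcing of $\QQ$. It is therefore enough to verify the conclusion in $V'=V[H\cap N]$, for an arbitrary generic $H\subseteq\QQ$. Considering nice names, we see that
\[\mathcal P(\kappa)\cap V'=\bigcup_{\xi<\mu}\mathcal P(\kappa)\cap N_\xi[H].\]
As $V'$ contains $C_e$ for all $e<\lambda$, it satisfies $2^\kappa=\lambda$.

Let $\mathcal X_\xi$ be the set of $\kappa$-sequences of subsets of $\kappa$ that lie in $N_\xi[H]$. By elementarity, $N_{\xi+1}$ contains a sequence of nice names for a family $\langle B^\xi_e\mid e\in I\rangle$ which is forced to satisfy Theorem \ref{thm:net} for $\mathcal X_\xi$. Fix $i$ and a monotone unbounded $\varphi:\D_i\to\mu$ in $V$, and put
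\[b_d=B_d^{\varphi(d)}\qquad(d\in\D_i).\]
These sets are given by a ground model sequence of $(\QQ\cap N)$-names, so $\langle b_d\mid d\in\D_i\rangle\in V'$.

We check that $b_d\subseteq^*b_e$ iff $e\leq d$. If $e\not\leq d$, then $x_d$ contains $b_d\setminus b_e$, so this set is unbounded. Suppose that $e\leq d$. If $\varphi(e)=\varphi(d)$, use Theorem \ref{thm:net}(2). Otherwise $\varphi(e)<\varphi(d)$, so $b_e\in N_{\varphi(d)}[H]$. Also $b_e\in x_{d'}$ for all $d'\geq d$. So $b_d\subseteq^*b_e$, by Theorem \ref{thm:net}(3) applied to a constant sequence.

Let $U\in V'$ be the filter $\subseteq^*$-generated by the $b_d$. For $Y\in\mathcal P(\kappa)\cap V'$,
\[Y\in U\iff Y\in x_d\text{ for all sufficiently large }d\in\D_i.\]
The forward implication follows from Theorem \ref{thm:net}(1). For the converse, choose $d$ so large that $Y\in\bigcap_{d'\geq d}x_{d'}$ and $Y\in N_{\varphi(d)}[H]$; then $b_d\subseteq^*Y$. Since the net converges and $\D_i$ is $\kappa^+$-directed, $U$ is a measure in $V'$. It is a simple $P_{\D_i}$-point.

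To see that $U$ is selective, suppose that $f\in V'$ is not constant on any member of $U$. Then each set $A_\eta=\{\gamma\mid f(\gamma)\neq f(\eta)\}$ is in $U$. Choose $d$ so large that all the $A_\eta$ lie in $\bigcap_{d'\geq d}x_{d'}$ and $\langle A_\eta\mid\eta<\kappa\rangle\in\mathcal X_{\varphi(d)}$. Then $b_d$ diagonalizes this sequence, so $f$ is one-to-one on a final segment of $b_d$. This proves (1).

For (2), recall that the system of cobounded filters is used at unboundedly many stages of $\PP$. So in $V[H]$ any $\lambda$ unbounded subsets of $\kappa$ are split by a single set. Choose in $N_{\xi+1}$ a nice name for a set $c_\xi$ splitting all unbounded subsets of $\kappa$ in $N_\xi[H]$.
\end{proof}

\section{Applications to cofinal types and cardinal characteristics}\label{sec:app}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Apply Theorem \ref{thm:technical} to disjoint copies of $\mu$ and of those members of $\mathcal D$ which satisfy (3). Then (3) implies (2), and trivially (2) implies (1).

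Let $U$ be any uniform ultrafilter on $\kappa$ in the extension. Send $\xi<\mu$ to whichever of $c_\xi$ and $\kappa\setminus c_\xi$ belongs to $U$. By Theorem \ref{thm:technical}(2), this map is Tukey, so $\mu\leq_T U$. The construction also gives a set, namely $c_0$, splitting all unbounded ground model subsets of $\kappa$, since these all belong to $N_0$. Now assume (1). By Corollary \ref{cor:split}, $\D$ is $\kappa^+$-directed in $V$, and by Lemma \ref{lem:tukey}(2), $\mu\leq_T\D$ holds in $V$. This is (3).

Every uniform ultrafilter is Tukey above $\mu$, and there is a selective simple $P_\mu$-point. So $\mathfrak u_\kappa=\mu$, and $\mathfrak b_\kappa=\mu$ by Proposition \ref{prop:b}. The functions used in the proof of that proposition turn a generating set of a selective measure into a dominating family, so $\mathfrak d_\kappa=\mu$.

Finally, if $\lambda^{<\lambda}=\lambda$, there are only $\lambda$ isomorphism types of posets of size less than $\lambda$, and we may put them all in $\mathcal D$.
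\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
If (2) holds, then $\mu>\kappa$, and Theorem \ref{thm:model} with a large $\lambda$ gives (1). Suppose that (1) holds, and let $\mu$ be $\mathfrak b_\kappa$ as computed in the extension. There every $\D\in\mathcal D$ is $\kappa^+$-directed and Tukey above $\mu$, by Fact \ref{fact:selective} and Proposition \ref{prop:b}. Both properties pass down to $V$, the second by Lemma \ref{lem:tukey}(2).
\end{proof}

For $\kappa>\omega$, Proposition \ref{prop:b} applies to all measures. So allowing non-normal measures in Theorem \ref{thm:criterion} realizes no further families of $\kappa^+$-directed posets. By Corollary \ref{cor:split}, it realizes no further families at all in a mild extension which adds a splitting set.

\begin{corollary}\label{cor:spectra}
Let $\kappa,\mu,\lambda$ be as in Theorem \ref{thm:model}. There is a mild extension in which $\mathfrak b_\kappa=\mathfrak d_\kappa=\mu$, $2^\kappa=\lambda$, and the following hold.
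\begin{enumerate}
\item For all regular $\nu_1,\dots,\nu_n\in(\kappa,\lambda]$, there is a selective measure which is a simple $P_{\mu\times\nu_1\times\dots\times\nu_n}$-point.
\item A finite set $S$ of regular cardinals is the Tukey spectrum of a selective measure iff $\mu\in S\subseteq(\kappa,\lambda]$.
\item A regular cardinal $\nu$ is the character of a selective measure iff $\mu\leq\nu\leq\lambda$.
\end{enumerate}
\end{corollary}
\begin{proof}
Put all the products from (1) in $\mathcal D$. The Tukey spectrum of a finite product of regular cardinals is the set of its factors, and its cofinality is the largest factor. Conversely, a selective measure is $\kappa^+$-directed, has size $\lambda$, and is Tukey above $\mu$.
\end{proof}

If $\lambda>\mu^{++}$, then the Tukey inequivalent posets $\mu$, $\mu\times\mu^+$ and $\mu\times\mu^{++}$ are realized together, by measures of character less than $2^\kappa$. This answers \cite[Questions 6.5 and 6.7]{BCGHP}. The next corollary answers \cite[Question 6.6]{BCGHP}.

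\begin{corollary}
Relative to a supercompact cardinal, it is consistent that a normal measure on $\kappa$ is a simple $P_\D$-point, while
\[\min\spec_T(\D)<\mathfrak b_\kappa=\mathfrak d_\kappa<\cf(\D)<2^\kappa\]
and $\spec_T(\D)$ differs from the Tukey spectrum of the club filter.
\end{corollary}
\begin{proof}
In Corollary \ref{cor:spectra}, take $\mu=\kappa^{++}$, $\lambda>\kappa^{+3}$ and $\D=\kappa^+\times\kappa^{++}\times\kappa^{+3}$. The club filter is Tukey below every normal measure, via the inclusion map. In particular it is Tukey below a simple $P_\mu$-point, so its spectrum is contained in $\{\mu\}$.
\end{proof}

On $\omega$, selectivity cannot be omitted from Proposition \ref{prop:b}. Br\"auninger and Mildenberger \cite{BM} have a model with both a simple $P_{\aleph_1}$-point and a simple $P_{\aleph_2}$-point, and there no regular cardinal is Tukey below all ultrafilters. However, two cardinals always suffice. This extends Nyikos's bound from linear orders to arbitrary posets, using an argument of Blass and Mildenberger \cite{BlM}.

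\begin{proposition}
There are regular cardinals $\mu_0,\mu_1$ such that every nonprincipal ultrafilter on $\omega$ is Tukey above $\mu_0$ or $\mu_1$.
\end{proposition}
\begin{proof}
Two ultrafilters are \emph{nearly coherent} if they have a common finite-to-one image. This is an equivalence relation. Let $\mathrm{next}_X(m)=\min(X\setminus m)$.

Suppose that some increasing $f$ bounds $\{\mathrm{next}_X\mid X\in U\}$ modulo $W$. Partition $\omega$ into consecutive finite intervals $J_n$ with $f(\max J_n)\leq\max J_{n+1}$, and let $g$ send $J_n$ to $n$. For each $X\in U$, $W$-almost all $m$ satisfy $g(m)\in g[X]$ or $g(m)+1\in g[X]$. So $g_*U$ equals $g_*W$ or $(g+1)_*W$, and $U,W$ are nearly coherent.

Thus if $U,W$ are not nearly coherent, then $X\mapsto\mathrm{next}_X$ is a monotone cofinal map from $U$ to the linear order $\omega^\omega/W$, and so $\cf(\omega^\omega/W)\leq_T U$. If there are $W_0,W_1$ which are not nearly coherent, take $\mu_n=\cf(\omega^\omega/W_n)$. Otherwise fix $W$ of character $\mathfrak u$. Every $U$ has a common finite-to-one image $Z$ with $W$. Then $Z$ has character exactly $\mathfrak u$, so $\cf(\mathfrak u)\leq_T Z\leq_T U$.
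\end{proof}

\section{Problems}

Theorem \ref{thm:model} handles $2^\kappa$ posets at a time. So it falls short of a classification at size exactly $2^\kappa$.

\begin{question}
Is there a mild extension with $\mathfrak u_\kappa=\mu<2^\kappa$ in which every $\kappa^+$-directed ground model poset $\D\geq_T\mu$ of size $2^\kappa$ is realized by a measure?
\end{question}

Our models satisfy $\mathfrak b_\kappa=\mathfrak d_\kappa=\mathfrak u_\kappa$, so they do not address \cite[Question 6.4]{BCGHP}. The reason is that the least Tukey type of a measure in them is linear.

\begin{question}
Let $\mathbb E$ be $\kappa^+$-directed with no largest element. Does the equivalence in Theorem \ref{thm:model} hold in some mild extension with $\mathbb E$ in place of $\mu$?
\end{question}

\end{document}
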